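\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\git}{/\mkern-6mu/}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\Qb{{\overline{\mathbb Q}}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\Cox{{\mathcal R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}

\title[Klt singularities and complete intersections]{Klt singularities that are not quotients\\ of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

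\begin{document}

\begin{abstract}
Iteration of Cox rings presents every klt quasicone as a reductive quotient of a Gorenstein one. We show that `Gorenstein' cannot be improved to `complete intersection', whichever reductive group is used. In every dimension $n\geq 6$, there is an isolated klt singularity that is not, even formally, a reductive quotient of a local complete intersection. There are also Gorenstein canonical examples. The obstruction is unirationality of moduli, and along the way we construct smooth polarized fourfolds of Fano type whose moduli are not unirational.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,x)$ be a singularity of an algebraic variety over $\CC$. A basic way to study it is to present it as a quotient of a simpler one. We call $(X,x)$ a \emph{ci-quotient} if
$$
\widehat{\OO}_{X,x}\cong\widehat{\OO}_{Z\git G,\,z},
$$
where $Z$ is an affine local complete intersection of finite type over $\CC$, $G$ is a reductive group acting on $Z$, and $z\in Z\git G$ is a closed point. The group may be disconnected, the action is arbitrary, and $Z$ need not be normal or even reduced.

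The classical structure theorems for singularities of the minimal model program say that certain singularities are ci-quotients. Kawamata log terminal (klt) surface singularities are finite quotients of $\CC^2$. Terminal threefold singularities are cyclic quotients of hypersurfaces~\cite{reid}. Toric singularities, and klt quasicones with a torus action of complexity one, are quasitorus quotients of complete intersections, see~\cite{abhw}. Okuma~\cite{okuma}, proving a conjecture of Neumann and Wahl, showed that every rational surface singularity is a finite abelian quotient of a complete intersection. Such presentations also give access to minimal log discrepancies through arc spaces, see~\cite{ns}.

In arbitrary dimension, Braun~\cite{braun} showed that Cox rings are Gorenstein and that the iteration of Cox rings of a klt quasicone ends with a factorial ring. So every klt quasicone is a quotient of a factorial Gorenstein canonical one by a solvable reductive group. Braun and Moraga extended this to all klt singularities~\cite{bm1} and began to study how far covers with arbitrary reductive groups can improve them~\cite{bm2}. Conversely, reductive quotients of klt singularities are klt~\cite{bglm}. It is thus natural to ask if this line of work can end where the classical theorems do: \emph{is every klt singularity a ci-quotient?}

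The familiar examples do not decide this. The cone over a smooth cubic surface is not a reductive quotient of a smooth point by work of Mallory~\cite{mallory}, but it is a hypersurface. Koll\'ar~\cite{kollar} found factorial, simply connected terminal fourfold singularities of arbitrarily large embedding dimension. Finite covers \'etale in codimension one and Cox rings cannot simplify these, but semisimple groups are not ruled out. For instance, cones over Grassmannians are factorial and simply connected too, and they are quotients of vector spaces. We show that the answer is no.

\begin{introthm}\label{thm:main}
For every $n\geq 6$, there is an $n$-dimensional klt quasicone, smooth outside its vertex, whose vertex is not a ci-quotient.
\end{introthm}

As in~\cite{braun}, klt means klt for some boundary. In higher dimension no boundary is needed.

\begin{introthm}\label{thm:gor}
For every $g\geq 24$, there is a Gorenstein canonical quasicone of dimension $3g-1$, smooth outside its vertex, whose vertex is not a ci-quotient.
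\end{introthm}

The difficulty is that neither $G$ nor $\dim Z$ is bounded in any way. Our starting point is a principle well known from Mukai's work~\cite{mukai}: equivariant equations vary in a vector space, so objects defined by them tend to have unirational moduli. For singularities, this argument has a gap. When the equations vary, the singular point moves, and its coordinates are only \emph{algebraic} functions of the coefficients. This gives no information, since every variety is a generically finite cover of a rational one.

We close the gap for singularities that contain \emph{no smooth curve}. For general equations, such a singularity has to be an isolated point of a Luna stratum, and these points are parametrized by a rational variety. The $E_8$ surface singularity $\Spec A$ is the standard example without smooth curves, see~\cite{gl}. We transfer this property to the Segre product
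$$
X(M,L):=\Spec\bigoplus_{k\geq 0}H^0(M,L^k)\otimes A_k,
$$
where $(M,L)$ is a polarized manifold. Under mild conditions, called \emph{admissibility} in Definitions~\ref{def:adm} and~\ref{def:fam}, all deformations of $X(M,L)$ come from $M$. This part follows Schlessinger's method for cones~\cite{schl}, compare also~\cite{vakil}. We obtain the following criterion.

\begin{introthm}\label{thm:crit}
Let $(M_t,L_t)_{t\in U}$ be an admissible family of polarized manifolds. Let $\mu\colon U\to\mathfrak M$ be a dominant morphism of $\Qb$-varieties such that $\mu(t)$ depends only on the isomorphism class of $M_t$ together with the numerical class of $L_t$. If the vertex of $X(M_t,L_t)$ is a ci-quotient for a generic $t\in U(\CC)$, then $\mathfrak M$ is unirational.
\end{introthm}

Applied to moduli spaces of vector bundles on curves, this gives Theorem~\ref{thm:gor}. To reach dimension six, we need manifolds of Fano type of small dimension with complicated moduli. The moduli space $\mathcal M_{1,11}$ of genus one curves with eleven marked points is not unirational, because the cusp form of weight $12$ defines a holomorphic top form on its smooth models, see~\cite{bf}.

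\begin{introthm}\label{thm:four}
Let $S_1$ and $S_2$ be del Pezzo surfaces of degrees $4$ and $5$ containing the same elliptic curve $E$ as an anticanonical divisor, and assume these data are general. Then the blow-up $M$ of $S_1\times S_2$ along the diagonal copy of $E$ is of Fano type. For a suitable polarization, these fourfolds form an admissible family of pairwise non-isomorphic polarized manifolds over a dense open subset of $\mathcal M_{1,11}$.
\end{introthm}

The Cox ring of $M$ is factorial, so the iteration of Cox rings stops after one step. No further equivariant cover turns it into a complete intersection:

\begin{introcor}\label{cor:cox}
Let $M$ be a generic fourfold from Theorem~\ref{thm:four}, with Cox ring $\Cox(M)$ and characteristic torus $H_M$. Let $1\to G\to\widetilde G\to H_M\to1$ be an extension of reductive groups. Then there is no affine local complete intersection $Z$ with a $\widetilde G$-action such that $\CC[Z]^G\cong\Cox(M)$ as graded rings.
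\end{introcor}

We do not settle dimensions three to five, nor the cases of terminal or of factorial singularities without a grading. These are discussed at the end.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:prelim}

A \emph{quasicone} is the spectrum of a finitely generated $\ZZ_{\geq0}$-graded domain $R$ with $R_0=\CC$. Its \emph{vertex} is the point defined by $R_{>0}$. A normal projective variety $M$ is of \emph{Fano type} if $(M,\Delta)$ is klt and $-(K_M+\Delta)$ is ample for some effective $\QQ$-divisor $\Delta$.

Let $U$ be an irreducible variety over $\Qb$. A point $t\in U(\CC)$ is \emph{generic} if it lies on no proper closed subvariety defined over $\Qb$. The field $\Qb(t)$ generated by its coordinates is then isomorphic to the function field $\Qb(U)$. Recall that any subfield $K\subseteq\CC$ is the fixed field of $\Aut(\CC/K)$. Complex reductive groups, connected or not, and their representations can be defined over $\Qb$, see for example~\cite{martin}.

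Besides Luna's slice theorem, we need his stratification, see~\cite{luna1,luna2} and~\cite[\S 6]{pv}.

\begin{theorem}[Luna]\label{thm:luna}
Let $V$ be a representation of a reductive group $G$ over an algebraically closed field of characteristic zero. The stabilizers of points with closed orbit fall into finitely many conjugacy classes. For such a stabilizer $H$, the set
$$
V^{\langle H\rangle}:=\{v\in V;\ Gv\text{ is closed and }G_v=H\}
$$
is open in $V^H$. Its image $Q_H\subseteq V\git G$ is locally closed and smooth, and $V^{\langle H\rangle}\to Q_H$ is a principal $N_G(H)/H$-bundle. The $Q_H$ cover $V\git G$.
\end{theorem}

We use deformation theory in the following standard form.

\begin{lemma}\label{le:versal}
Let $(X_t)_{t\in U}$ be a flat family of affine varieties over a smooth base. Assume that $X=X_{t_0}$ is normal of dimension at least two and smooth outside a point $x$. If the Kodaira--Spencer map $T_{t_0}U\to H^1(X\setminus\{x\},T_X)$ is surjective, then every analytic deformation of the germ $(X,x)$ is a pullback of this family.
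\end{lemma}

\begin{proof}
Since $X$ has depth at least two at $x$, restriction embeds the space $T^1_{X,x}=T^1_X$ of first order deformations into $H^1(X\setminus\{x\},T_X)$, see~\cite{schl}. So the map from $(U,t_0)$ to the base of the semiuniversal deformation~\cite{grauert} is surjective on tangent spaces. As $U$ is smooth, that base is smooth and the map has a section.
\end{proof}

\section{Quasicones without smooth curves}\label{sec:cones}

Let $A:=\CC[x,y,z]/(x^5+y^3+z^2)$, where $x,y,z$ have degrees $6,10,15$, and put $\Sigma:=\Spec A$. Equivalently, $A=\CC[u,v]^\Gamma$, where $\Gamma\subseteq\mathrm{SL}_2(\CC)$ is the binary icosahedral group and $u,v$ have degree $1/2$.

Let $M$ be a projective manifold with a very ample line bundle $L$, and let $C$ be the spectrum of the section ring of $L$. Let $\CC^*$ act on $C\times\Sigma$ by the grading on $C$ and the inverse grading on $\Sigma$. Then
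$$
X:=X(M,L)=(C\times\Sigma)\git\CC^*=\Spec R,\qquad R_k=H^0(M,L^k)\otimes A_k.
$$
We write $X^\circ,C^\circ,\Sigma^\circ$ for the complements of the vertices. Since $\CC^*$ acts freely on $C^\circ$, the map
$$
q\colon C^\circ\times\Sigma^\circ\to X^\circ
$$
is a principal $\CC^*$-bundle. So $X$ is a normal quasicone of dimension $\dim M+2$, and $X^\circ$ is smooth.

\begin{lemma}\label{le:klt}
If $M$ is of Fano type, then $X(M,L)$ is klt. If $M$ is Fano and $L=\omega_M^{-1}$, then $X(M,L)$ is Gorenstein canonical.
\end{lemma}

\begin{proof}
If $M$ is of Fano type, then $C$ is klt by~\cite[Prop.~5.4]{ss}. Hence so are $C\times\Sigma$ and, by~\cite{bglm}, its quotient $X$. If $L=\omega_M^{-1}$, then both $C^\circ$ and $\Sigma^\circ$ carry a nowhere vanishing top form of degree one. The product of these forms is $\CC^*$-invariant, so $K_X$ is trivial. As $X$ has rational singularities, it is Gorenstein canonical.
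\end{proof}

\begin{proposition}\label{prop:nocurve}
No smooth curve germ in $X(M,L)$ passes through the vertex.
\end{proposition}

\begin{proof}
First consider an arc $\Spec\CC[[s]]\to\Sigma$ through the vertex. Then $z$ cannot have order one, since $x^5+y^3$ has order at least three. If $y$ had order one, then $z^2$ would have order three. So $y$ has order at least two. If $x$ had order one, then $z^2$ would have order five. Thus all of $A_{>0}$ vanishes to order at least two.

Now let $\gamma$ be a nonconstant arc through the vertex of $X$. Lift its generic point to a $\CC((s))$-point $(\gamma_1,\gamma_2)$ of $C^\circ\times\Sigma^\circ$. Since $M$ is proper, we can multiply by an element of $\CC((s))^*$ so that $\gamma_1$ extends to an arc in $C^\circ$. For $k>0$, $a\in A_k$ and $\sigma\in H^0(M,L^k)$ we get
$$
\operatorname{ord}_\gamma(\sigma\otimes a)\geq\operatorname{ord}_{\gamma_2}(a).
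$$
Equality holds for general $\sigma$, because $L$ is globally generated. So $\gamma_2$ is an arc through the vertex of $\Sigma$, and all of $R_{>0}$ vanishes to order at least two along $\gamma$.
\end{proof}

\begin{definition}\label{def:adm}
The pair $(M,L)$, with $L$ very ample, is \emph{admissible} if
\begin{enumerate}
\item $H^1(M,L^k)=H^2(M,L^k)=0$ for all $k\in\ZZ$,
\item $H^0(M,T_M\otimes L^{-k})=H^1(M,T_M\otimes L^k)=0$ for all $k>0$,
\item the Lie algebra $H^0(M,T_M)$ is semisimple or zero.
\end{enumerate}
\end{definition}

If $M$ is of Fano type and of dimension at least three, then (1) holds by the vanishing theorems of Kodaira and Kawamata--Viehweg. Condition (2) holds after replacing $L$ by a large power.

\begin{proposition}\label{prop:coh}
Let $(M,L)$ be admissible.
\begin{enumerate}
\item Deforming $M$ induces an isomorphism $H^1(M,T_M)\cong H^1(X^\circ,T_{X^\circ})$.
\item The ring $R$ has no nonzero derivations of negative degree. Those of degree zero form the Lie algebra $\CC\varepsilon\oplus H^0(M,T_M)$, where $\varepsilon$ is the Euler derivation.
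\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\to\OO_M\to\mathcal E\to T_M\to0$ be the Atiyah extension of $L$. Then
$$
H^i(C^\circ,\OO)_k=H^i(M,L^k),\qquad H^i(C^\circ,T)_k=H^i(M,\mathcal E\otimes L^k).
$$
By admissibility, $H^0(C^\circ,\OO)$ and $H^0(C^\circ,T)$ lie in nonnegative degrees. Moreover $H^1(C^\circ,\OO)=H^2(C^\circ,\OO)=0$, and $H^1(C^\circ,T)=H^1(M,\mathcal E)=H^1(M,T_M)$ lies in degree zero.

The cohomology of $\Sigma^\circ$ is the $\Gamma$-invariant part of that of $\CC^2\setminus\{0\}$. So $H^1(\Sigma^\circ,\OO)$ and $H^1(\Sigma^\circ,T)$ lie in negative degrees, and $H^2$ vanishes. The spaces $H^0(\Sigma^\circ,\OO)$ and $H^0(\Sigma^\circ,T)$ lie in nonnegative degrees. In degree zero they are spanned by $1$ and by the Euler field, because $\Gamma$ acts irreducibly.

On $C^\circ\times\Sigma^\circ$ we have the equivariant exact sequence
$$
0\to\OO\to T_{C^\circ}\boxplus T_{\Sigma^\circ}\to q^*T_{X^\circ}\to0.
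$$
In the K\"unneth formula, the $\CC^*$-invariant part consists of the terms whose two factors have equal degree. Hence the invariant $H^1$ and $H^2$ of $\OO$ vanish. The invariant $H^1$ of the middle sheaf is $H^1(M,\mathcal E)\otimes A_0$. This is the space of first order deformations of the principal bundle $C^\circ\to M$, which proves (1).

The same computation for $H^0$ shows that $\Der(R)=H^0(X^\circ,T)$ lies in nonnegative degrees, with degree zero part $H^0(M,\mathcal E)$. This is a central extension of $H^0(M,T_M)$ by $\CC\varepsilon$, and it splits by semisimplicity.
\end{proof}

\begin{proposition}\label{prop:torelli}
Let $(M,L)$ and $(M',L')$ be admissible. If the completed local rings of $X(M,L)$ and $X(M',L')$ at the vertices are isomorphic $\CC$-algebras, then $(M,L^6)\cong(M',L'^6)$.
\end{proposition}

\begin{proof}
Let $\varphi\colon\widehat R\to\widehat{R'}$ be an isomorphism, and let $\mm$ be the maximal ideal of $\widehat R$. By Proposition~\ref{prop:coh}, we have
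$$
\Der(\widehat R)=\Der(R)_0\ltimes\mathfrak n,\qquad\mathfrak n:=\prod_{k>0}\Der(R)_k.
$$
The Lie algebra $\Der(R)_0$ acts faithfully on $R_6=H^0(M,L^6)\subseteq\mm/\mm^2$. Each of its nonzero ideals contains $\varepsilon$ or a simple factor, hence an element that does not act nilpotently. So $\mathfrak n$ is the largest ideal of $\Der(\widehat R)$ whose elements act nilpotently on $\mm/\mm^2$. The centre of the quotient by $\mathfrak n$ is spanned by $\varepsilon$. Therefore
$$
\varphi\varepsilon\varphi^{-1}\in c\,\varepsilon'+\mathfrak n'\qquad\text{for some }c\in\CC^*.
$$
For $0\neq r\in R_k$, the element $\varphi(r)$ is an eigenvector of this derivation with eigenvalue $k$. Thus its initial term has degree $k/c$. Taking $k=6$ gives $0<c\leq1$, and by symmetry $c=1$. So $\varphi$ respects the degree filtrations and induces a graded isomorphism $R\cong R'$. The subalgebra generated by $R_6$ is the homogeneous coordinate ring of $M$ embedded by $L^6$, and the assertion follows.
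\end{proof}

\section{Ci-quotients and unirationality}\label{sec:crit}

In this section we prove Theorem~\ref{thm:crit}.

\begin{definition}\label{def:fam}
An \emph{admissible family} $(M_t,L_t)_{t\in U}$ is a smooth projective morphism onto a smooth irreducible variety $U$, together with a line bundle on the total space, all defined over $\Qb$. We require that for each $t\in U(\CC)$, the pair $(M_t,L_t)$ is admissible and the Kodaira--Spencer map $T_tU\to H^1(M_t,T_{M_t})$ is surjective.
\end{definition}

We first bring ci-quotients into a normal form. For a polynomial map $F\colon V\to W$ between vector spaces, let $Z_F$ be its zero scheme.

\begin{lemma}\label{le:normal}
Let $(X,x)$ be a ci-quotient. Then there are representations $V,W$ of a reductive group $G$ and an equivariant polynomial map $F_0\colon V\to W$ with the following properties. The components of $F_0$ form a regular sequence in the maximal ideal of $\OO_{V,0}$, and $(X,x)$ is analytically isomorphic to the germ of $Z_{F_0}\git G$ at the image of $0$.
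\end{lemma}

\begin{proof}
Embed the given local complete intersection equivariantly into a representation, and apply Luna's slice theorem at the closed orbit over the given point. Slices of local complete intersections are again such. So we may assume that $Z\subseteq V$ is a closed invariant subscheme, that it is a complete intersection at $0$, and that the given point is the image of $0$.

Let $I$ be the ideal of $Z$ and $\mm$ that of $0$. Choose a $G$-submodule $W^\vee\subseteq I$ mapping isomorphically onto $I/\mm I$. It defines $F_0$. The components of $F_0$ generate $I$ minimally at $0$, so they form a regular sequence there. The locus where $Z$ and $Z_{F_0}$ differ is closed, invariant and does not contain $0$. Hence the two quotients agree near the image of $0$. Finally, formally isomorphic germs are analytically isomorphic by~\cite{artin}.
\end{proof}

Fix models of $G,V,W$ over $\Qb$. The equivariant polynomial maps $V\to W$ form a finitely generated module over the invariant ring. Let $\FF$ be the vector space of those of degree at most $d$, where $d$ is so large that $\FF$ generates this module and $F_0\in\FF(\CC)$. We consider the $\Qb$-schemes
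$$
\mathcal Z:=\{(F,v);\ F(v)=0\}\subseteq\FF\times V,\qquad\mathcal X:=\mathcal Z\git G\subseteq\FF\times V\git G.
$$
Since $G$ is reductive, the fibre of $\mathcal X$ over $F$ is $Z_F\git G$. The following is the key step.

\begin{proposition}\label{prop:key}
Let $F\in\FF(\CC)$ be generic. Let $\xi\in Z_F\git G$ be a closed point through which there is no smooth curve germ. Then the field $\Qb(F,\xi)$ embeds into a finitely generated purely transcendental extension of $\Qb$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:luna} over $\Qb$. For each stabilizer $H$ occurring there, set
$$
I_H:=\{(F',v)\in\FF\times V^{\langle H\rangle};\ F'(v)=0\}.
$$
Let $v\in V^{\langle H\rangle}$. Every $w\in W^H$ defines an equivariant map $Gv\to W$ with $v\mapsto w$. It extends equivariantly to $V$, because $Gv$ is closed and $G$ is reductive. By the choice of $d$, evaluation at $v$ is therefore a surjection $\FF\to W^H$. So $I_H$ is a vector bundle over an open subset of the vector space $V^H$. In particular, it is smooth, irreducible and rational.

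The quotient $J_H$ of $I_H$ by $N_G(H)/H$ is a smooth irreducible closed subvariety of $\FF\times Q_H$. These locally closed subvarieties cover $\mathcal X$, since each point of $Z_{F'}\git G$ is the image of a closed orbit in $Z_{F'}$.

Choose $H$ with $(F,\xi)\in J_H(\CC)$. As $F$ is generic, the map $J_H\to\FF$ is dominant. By generic smoothness, its fibre over $F$ is smooth of pure dimension $\dim J_H-\dim\FF$. This fibre is a locally closed subscheme of $Z_F\git G$ containing $\xi$. By assumption it contains no smooth curve germ through $\xi$, so $\dim J_H=\dim\FF$.

The field $\Qb(F)$ already has transcendence degree $\dim\FF$. Thus $(F,\xi)$ is a generic point of $J_H$, and $\Qb(F,\xi)\cong\Qb(J_H)\subseteq\Qb(I_H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Write $X_t:=X(M_t,L_t)$, with vertex $x_t$. By Definition~\ref{def:adm}~(1), the $X_t$ form a flat family over $U$, which is defined over $\Qb$. Assume that $(X_{t_0},x_{t_0})$ is a ci-quotient with $t_0$ generic. Choose $G,V,W,F_0$ by Lemma~\ref{le:normal}, and form $\FF$, $\mathcal Z$ and $\mathcal X$ as above.

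The map $\mathcal Z\to\FF$ is flat at $(F_0,0)$, because $F_0$ is a regular sequence there. Its non-flat locus is closed and invariant, so it misses a saturated affine neighbourhood of the fixed point $(F_0,0)$. Invariants form a direct summand. Hence $\mathcal X\to\FF$ is flat near the image of $(F_0,0)$, and it is a deformation of $(X_{t_0},x_{t_0})$.

By Proposition~\ref{prop:coh}~(1) and Lemma~\ref{le:versal}, this deformation is a pullback of the family $(X_t)$. So there are a ball $B\subseteq\FF(\CC)$ around $F_0$, a holomorphic map $\tau\colon B\to U(\CC)$ with $\tau(F_0)=t_0$, and points $\xi_F$ such that
$$
(Z_F\git G,\xi_F)\cong(X_{\tau(F)},x_{\tau(F)})\qquad\text{for all }F\in B.
$$
Since $t_0$ is generic, the preimage under $\tau$ of a proper closed $\Qb$-subvariety of $U$ is a proper analytic subset of $B$. There are only countably many such subvarieties. So we can choose $F\in B$ such that both $F$ and $t:=\tau(F)$ are generic. By Propositions~\ref{prop:nocurve} and~\ref{prop:key}, the field $K:=\Qb(F,\xi_F)$ embeds into a purely transcendental extension of $\Qb$.

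Let $\sigma\in\Aut(\CC/K)$. Conjugation by $\sigma$ preserves the pointed scheme $(Z_F\git G,\xi_F)$, and it takes $(X_t,x_t)$ to $(X_{\sigma t},x_{\sigma t})$. So the last two have isomorphic completed local rings. Proposition~\ref{prop:torelli} gives $\mu(t)=\mu(\sigma t)=\sigma\mu(t)$. This holds for all $\sigma$, so $\mu(t)$ has coordinates in $K$. As $\mu(t)$ is a generic point of $\mathfrak M$, we get $\Qb(\mathfrak M)\subseteq K$. Thus $\mathfrak M$ is unirational.
\end{proof}

\section{Fano type fourfolds with non-unirational moduli}\label{sec:four}

Let $t=(E;p_1,\ldots,p_{11})\in\mathcal M_{1,11}$. Embed $E$ into $\PP^2$ by $|p_1+p_2+p_6|$ and blow up $p_1,\ldots,p_5$ to get a surface $S_1$. Embed $E$ into $\PP^2$ by $|p_7+p_8+p_{11}|$ and blow up $p_7,\ldots,p_{10}$ to get a surface $S_2$. Both contain $E$ as an anticanonical curve.

Consider the nine exceptional curves, together with the strict transforms of the lines $\overline{p_1p_2}$ and $\overline{p_7p_8}$. We call them the \emph{basic lines}. They form a basis of $\Pic(S_1)\oplus\Pic(S_2)$ and cut out the points $p_1,\ldots,p_{11}$ on $E$. Conversely, general data $(S_1,S_2,E)$ as in Theorem~\ref{thm:four} arise in this way.

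For generic $t$, restriction to $E$ is injective on $\Pic(S_1)\oplus\Pic(S_2)$. So there is a dense open set $U\subseteq\mathcal M_{1,11}$ over which $S_1$ and $S_2$ are del Pezzo surfaces of degrees $4$ and $5$, and their $16+10$ lines meet $E$ in $26$ distinct points. For $t\in U$, let
$$
\beta\colon M=M_t\to Y:=S_1\times S_2
$$
be the blow-up of the diagonal copy of $E$, with exceptional divisor $D$. The space $\mathcal M_{1,11}$ is a smooth fine moduli space, so this defines a family over $\Qb$.

\begin{proposition}\label{prop:fano}
For each $t\in U$, the fourfold $M_t$ is of Fano type.
\end{proposition}

Before the proof, we fix some notation. Let $H_i$ be the pullback of $-K_{S_i}$. Let $B_1$ and $B_2$ be the strict transforms of $S_1\times E$ and $E\times S_2$. Then
$$
-K_M\sim H_1+H_2-2D\sim B_1+B_2.
$$
The threefold $B_i$ is the blow-up of $S_i\times E$ along the diagonal. It has a projection $\pi\colon B_i\to E$, whose fibre over $p$ is the blow-up of $S_i$ at $p$.

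If a line $\ell\subseteq S_i$ meets $E$ at $p$, let $C_\ell\subseteq B_i$ be the strict transform of $\ell\times\{p\}$. These $26$ curves are pairwise disjoint, each meets only one of $B_1,B_2$, and $-K_M\cdot C_\ell=-1$. We will see that they are the only obstacle to nefness of $-K_M$.

\begin{lemma}\label{le:base}
Fix $i$, write $S=S_i$, $B=B_i$, $H=H_i$, and let $d$ be the degree of $S$. Let $\mathcal C$ be the vector bundle on $E$ whose fibre at $p$ consists of the sections of $-K_S$ vanishing to order at least two at $p$. Then the image of the evaluation map
$$
\pi^*\mathcal C\to\OO_B(H-2D)
$$
is $\mathcal I\cdot\OO_B(H-2D)$, where $\mathcal I$ is the ideal of the union of the curves $C_\ell\subseteq B$.
\end{lemma}

\begin{proof}
On the fibre $S_p$ of $\pi$, the map is given by the complete linear system of $\Lambda:=(H-2D)|_{S_p}$. The surface $S_p$ is a weak del Pezzo surface of degree $d-1\geq3$. Its $(-2)$-curves come from the lines through $p$. On such a surface, a nef divisor of anticanonical degree at least two is base point free~\cite[Thm.~III.1]{harb}. Here $-K_{S_p}\cdot\Lambda=d-2\geq2$.

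Suppose $p$ lies on no line. Then $S_p$ is del Pezzo, and two distinct lines on it have intersection number at most one. So $\Lambda=-K_{S_p}-D|_{S_p}$ is nonnegative on all $(-1)$-classes. It is therefore nef and base point free.

Suppose $p$ lies on a line $\ell$. Then $C:=C_\ell$ is the only $(-2)$-curve, and $\Lambda\cdot C=-1$. So $C$ is a fixed component, and $\Lambda-C$ is the reflection of $\Lambda$ in $C$. The reflection permutes the $(-1)$-classes, so $\Lambda-C$ is nonnegative on them. Also $(\Lambda-C)\cdot C=1$. Hence $\Lambda-C$ is nef and base point free.

It follows that the base ideal is contained in $\mathcal I$ and has the same zero set. By Nakayama's lemma, it remains to show that for each $C=C_\ell$, the induced map
$$
e\colon\mathcal C_p\otimes\OO_C\to N^\vee_{C/B}\otimes\OO_C(\Lambda)
$$
is surjective.

The normal bundle of $\ell\times\{p\}$ in $S\times E$ is $\OO(-1)\oplus\OO$. The bundle $N_{C/B}$ is the subsheaf of sections whose value at $p$ lies in the direction of the diagonal. That direction is not the summand $\OO$, because $E$ is transversal to $\ell$. So $N_{C/B}$ has degree $-2$ and no sections, that is, $N_{C/B}\cong\OO(-1)^{\oplus2}$.

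Thus $e$ is a map between trivial bundles on $\PP^1$, with target of rank two, and it is given by a constant matrix. Its composition with the surjection onto
$$
N^\vee_{C/S_p}\otimes\OO_C(\Lambda)=\OO_C(\Lambda-C)\cong\OO(1)
$$
is surjective, since $\Lambda-C$ is base point free. One section does not generate $\OO(1)$, so $e$ has rank two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fano}]
Let $\gamma\colon\widetilde M\to M$ be the blow-up of the $26$ curves $C_\ell$, and let $\widetilde D$ be the sum of its exceptional divisors. With $\widetilde B_i$ the strict transform of $B_i$, put
$$
P:=-\gamma^*K_M-\widetilde D\sim\widetilde B_1+\widetilde B_2.
$$

We claim that $P$ is nef. It suffices to check this on each $\widetilde B_i$. The curve $E$ is a hyperplane section of $S_i\subseteq\PP^d$, so
$$
\mathcal C=N^\vee_{S_i/\PP^d}(1)|_E=N^\vee_{E/\PP^{d-1}}(1).
$$
This bundle has rank $d-2$ and degree $-2d$. It is semistable, since normal bundles of elliptic normal curves are semistable by Ein and Lazarsfeld~\cite{el}. Let $N$ be the restriction to $E$ of the anticanonical bundle of the other surface. It has degree $9-d$. So $\mathcal C\otimes N$ is semistable of slope $1$ for $d=4$ and of slope $2/3$ for $d=5$, and hence ample. By Lemma~\ref{le:base}, the line bundle $\OO_{\widetilde B_i}(P)$ is a quotient of the pullback of $\mathcal C\otimes N$. This proves the claim.

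Next we compute $P^4$. If a smooth curve $\Gamma$ in a smooth fourfold is blown up, with exceptional divisor $D_\Gamma$, then for the pullback of any divisor $\Theta$ we have
$$
(\Theta-mD_\Gamma)^4=\Theta^4-4m^3\,\Theta\cdot\Gamma+m^4\deg N_\Gamma.
$$
Now $(-K_Y)^4=6\cdot4\cdot5=120$ and $-K_Y\cdot E=\deg N_{E/Y}=9$. So
$$
(-K_M)^4=120-32\cdot9+16\cdot9=-24.
$$
Each $C_\ell$ has anticanonical degree $-1$ and normal bundle of degree $-3$ in $M$. It therefore contributes $4-3=1$, and
$$
P^4=-24+26=2.
$$

Thus $P$ is nef and big. Choose an effective $P'\sim_\QQ P$ with $(\widetilde M,P')$ klt, and set $\Delta:=\gamma_*P'\sim_\QQ-K_M$. From $K_{\widetilde M}=\gamma^*K_M+2\widetilde D$ we get $K_{\widetilde M}+P'-\widetilde D\sim_\QQ0$, and hence
$$
K_{\widetilde M}+P'-\widetilde D=\gamma^*(K_M+\Delta).
$$
So $(M,\Delta)$ is klt and $\Delta$ is big. Write $\Delta\sim_\QQ\Delta_1+\Delta_2$ with $\Delta_1$ ample and $\Delta_2$ effective. For small rational $\delta>0$, the boundary $(1-\delta)\Delta+\delta\Delta_2$ shows that $M$ is of Fano type.
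\end{proof}

The case $m=0$ of the next proposition completes the proof of Theorem~\ref{thm:four}.

\begin{proposition}\label{prop:family}
Let $m\geq0$ and $M'_t:=M_t\times\PP^m$. After shrinking $U$, there is a polarization such that $(M'_t,L_t)_{t\in U}$ is an admissible family and $t$ is determined by $M'_t$ together with the numerical class of $L_t$.
\end{proposition}

\begin{proof}
We begin with the Kodaira--Spencer map. We have $H^1(M',T_{M'})=H^1(M,T_M)$, and
$$
R\beta_*T_M=\ker(T_Y\to N_{E/Y}).
$$
So every first order deformation of $M$ is the blow-up of a first order deformation of the pair $(Y,E)$. Since $H^1(S_i,\OO)=0$, the deformation of $Y$ is a product of deformations of $S_1$ and $S_2$. The deformed curve $E$ embeds into both factors. The basic lines deform uniquely, as do the contractions to $\PP^2$. Hence the deformation arises by our construction from the deformed curve and the eleven points cut out by the basic lines. This proves surjectivity.

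Now we choose the polarization. The groups $\Pic(M'_t)$ are identified with a fixed lattice $\Pi$, with top self-intersection form $f$. Fix a generic $t$. For an ample real class $a$, the quadratic form $-\operatorname{Hess}(\log f)(a)$ is positive definite by the Hodge index theorem. It is preserved by every automorphism of $(\Pi,f)$ that fixes $a$. So only finitely many automorphisms of $(\Pi,f)$ fix some point of a given compact ball in the ample cone. Avoiding the fixed spaces of the nontrivial ones, we find an integral ample class with trivial stabilizer.

Shrink $U$ so that this class is relatively ample, and let $L$ be a large multiple of it. Then $L_t$ is very ample and satisfies Definition~\ref{def:adm}~(2) for all $t$. Condition (1) follows from Proposition~\ref{prop:fano}. Vector fields on $M_t$ descend to $S_1\times S_2$, which has none. So $H^0(M'_t,T)=\mathfrak{sl}_{m+1}$, and (3) holds.

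Finally, an isomorphism $M'_t\to M'_{t'}$ preserving the class of $L$ acts trivially on $\Pi$. It is therefore compatible with the contractions defined by $H_1$ and $H_2$. So it induces isomorphisms of the surfaces $S_i$ that preserve each basic line. It also preserves the rigid divisor $D\times\PP^m$, whose image in $Y$ is $E$. We obtain an isomorphism of the marked curves, so $t=t'$.
\end{proof}

\section{Klt quasicones that are not ci-quotients}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the family of Proposition~\ref{prop:family} with $m=n-6$, and let $t$ be generic. The quasicone $X(M'_t,L_t)$ has dimension $n$ and is smooth outside its vertex. It is klt by Proposition~\ref{prop:fano} and Lemma~\ref{le:klt}. Apply Theorem~\ref{thm:crit} to the inclusion $\mu\colon U\to\mathcal M_{1,11}$. Since $\mathcal M_{1,11}$ has Kodaira dimension zero~\cite{bf}, it is not unirational. So the vertex is not a ci-quotient.
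\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cox}]
Suppose $Z$ exists, and let $L$ be the polarization from Proposition~\ref{prop:family} for $m=0$. Let $\widetilde G$ act on $\Sigma$ through $H_M$ by giving $A_k$ the degree $L^{-k}\in\Pic(M)$. Then $Z\times\Sigma$ is a local complete intersection and $(Z\times\Sigma)\git\widetilde G=X(M,L)$. This contradicts the preceding proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gor}]
For a pointed curve $(C,p)$ of genus $g$, let $M$ be the moduli space of stable rank two bundles with determinant $\OO_C(p)$. We use the following known facts.
\begin{enumerate}
\item $M$ is a Fano manifold of dimension $3g-3$. The ample generator $\Theta$ of $\Pic(M)$ satisfies $\omega_M=\Theta^{-2}$ by~\cite{ram}, and it is very ample by~\cite{bv}.
\item $H^0(M,T_M)=0$ and $h^1(M,T_M)=3g-3$, see~\cite{nr}.
\item $M$ determines $C$, see~\cite{mn}.
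\item For the normalized universal bundle $\mathcal U$ on $C\times M$ and each $c\in C$, the bundle $\mathcal U_c$ on $M$ is nef with determinant $\Theta$, see~\cite{nar}.
\end{enumerate}

We claim that $(M,L)$ is admissible for $L:=\omega_M^{-1}$. By (1) and (2), only the vanishing of $H^1(M,T_M\otimes L^k)$ for $k>0$ needs an argument. We have
$$
\operatorname{ad}\mathcal U_c\otimes L^k=\omega_M\otimes S^2\mathcal U_c\otimes\det\mathcal U_c\otimes L^k.
$$
This bundle has no higher cohomology, by (4) and Griffiths' vanishing theorem for a nef bundle twisted by an ample line bundle~\cite[\S7.3]{laz}. The only nonzero direct image of $\operatorname{ad}\mathcal U$ on $M$ is the first one, which is $T_M$. The Leray spectral sequences of the two projections thus give
$$
H^1(M,T_M\otimes L^k)=H^2(C\times M,\operatorname{ad}\mathcal U\otimes L^k)=0.
$$

Now choose a family of pointed curves over a smooth $\Qb$-variety $U$ with dominant moduli map $\mu\colon U\to\mathcal M_g$, and form the relative moduli space. Shrink $U$ so that $\mu$ is smooth and the Kodaira--Spencer map of the $M_t$ has constant rank. The family is locally trivial along any curve germ everywhere tangent to the kernel of this map. By (3), that kernel is contained in $\ker d\mu$. So by (2), the Kodaira--Spencer map is surjective, and the family is admissible.

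For $g\geq24$, the space $\mathcal M_g$ is of general type~\cite{hm,eh}. By Theorem~\ref{thm:crit}, the vertex of $X(M_t,L_t)$ is not a ci-quotient for generic $t$. This quasicone has dimension $3g-1$, and it is Gorenstein canonical by Lemma~\ref{le:klt}.
\end{proof}

\section*{Questions}

All klt surface singularities are ci-quotients, so three dimensions remain open.

\begin{question}
Is every klt singularity of dimension three, four or five a ci-quotient?
\end{question}

The absence of smooth curves is used only in Proposition~\ref{prop:key}, but we do not see how to avoid it. Without it, the singular point may be a special point of a positive dimensional Luna stratum. This is why Corollary~\ref{cor:cox} needs the grading, and why our argument does not cover the ordinary cones over the manifolds used above.

\begin{question}
Is there a factorial klt singularity, or a terminal one, that is not a ci-quotient?
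\end{question}

Our examples have transcendental moduli, and the proof uses the group in order to deform the cover and the quotient together.

\begin{question}
Is there a counterexample defined over $\QQ$? Is there a klt singularity whose local ring is not a pure subring of any local complete intersection?
\end{question}

\end{document}
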